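\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,stmaryrd,enumerate}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\eval}[1]{\llbracket #1\rrbracket}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\BS}{\mathcal{B}\Sigma_1}
\newcommand{\gR}{\mathrel{\mathcal{R}}}
\newcommand{\gL}{\mathrel{\mathcal{L}}}
\newcommand{\gJ}{\mathrel{\mathcal{J}}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Deciding Existential Definability in B\"uchi~Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
  We prove that it is decidable, in every base and dimension, whether a
  relation definable in B\"uchi arithmetic is existentially definable.
  This answers a question of Haase and R\'o\.zycki. The existentially
  definable relations are characterized by a forbidden pattern in their
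  automata. For deterministic automata, the problem is coNP-complete in
  dimension one and PSPACE-complete in every higher dimension. We also
  prove that Boolean combinations of existential formulas are not
  expressively complete, and that definability by such combinations is
  decidable.
\end{abstract}

\section{Introduction}

This paper determines which relations of B\"uchi arithmetic can be
defined without alternating quantifiers. For an integer $p\ge2$,
\emph{B\"uchi arithmetic of base $p$} is the first-order theory of
$\langle\N,0,1,+,V_p\rangle$, where $V_p(a,b)$ says that $a$ is the
greatest power of $p$ dividing $b$. By the B\"uchi--Bruy\`ere
theorem~\cite{BHMV94}, its definable sets $X\subseteq\N^d$ are
effectively the \emph{$p$-regular} ones, those whose base-$p$ encodings
form a regular language.

Haase and R\'o\.zycki~\cite{HR21} proved that every $p$-regular set has
a $\Sigma_2$-definition, but that some have no existential definition.
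Their separation rests on a necessary condition on the growth of
existentially definable subsets of $\N$, and they asked whether
existential definability is decidable. Starchak~\cite{Sta24} later
described the existentially definable subsets of $\N$ by regular
expressions, built by union and concatenation from languages $\{w\}$,
$w^*$, and languages given by congruences on value and length. That
description is a normal form for dimension one, and we know of no earlier
decision procedure even in this dimension. For comparison, definability
in Presburger arithmetic is decidable by a theorem of
Muchnik~\cite{Muc03}, and in polynomial time for deterministic automata
that read the least significant digit first~\cite{Ler05}.

Our main result is an effective characterization of the existentially
definable sets in all dimensions. A word $w$ with value $\eval w$ acts on
$\Q^d$ by the affine map $z\mapsto p^{|w|}z+\eval w$, so every set of
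words generates a group. We show that a set is existentially definable if
and only if its automaton has the following property: \emph{whenever a
word leads from a state $q$ to a state $r$ and lies in the group
generated by the common loops of $q$ and $r$, every word accepted from
$q$ is accepted from $r$.} This answers the question of~\cite{HR21}. It
also yields the exact complexity for deterministic automata: the problem
is coNP-complete for $d=1$ and PSPACE-complete for every $d\ge2$.

We then turn to the class $\BS$ of Boolean combinations of existential
formulas. We strengthen the separation of~\cite{HR21} by giving one
language that is not $\BS$-definable in any base, and we prove that
$\BS$-definability is decidable. Since $\Sigma_2$ is expressively
complete, membership is thus decidable for every level $\Sigma_i$,
$\Pi_i$ and $\mathcal B\Sigma_i$, $i\ge1$, of the alternation hierarchy.

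Our approach is to identify the existential fragment with the closure
under union and concatenation of the languages defined by Presburger
conditions on $p^{|w|}$ and $\eval w$. Such polynomial closures were
characterized algebraically by Pin and Weil~\cite{PW97} and by Place and
Zeitoun~\cite{PZ19}, and the latter also treated their Boolean
closures~\cite{PZ24}. These characterizations are not algorithms by
themselves, since they refer to separation-like problems for the
underlying class of languages. The main new ingredient is
Lemma~\ref{lem:insert}, which lets us replace those problems by membership
in integer lattices. We prove the language-theoretic statements in the
forms that we need, and say where they come from.

\section{Preliminaries}

Fix $p\ge2$ and $d\ge1$, and let $\Sigma:=\{0,\dots,p-1\}^d$. The zero
letter is written $0$. A word $w=a_{n-1}\cdots a_0\in\Sigma^*$ has the
value $\eval w:=\sum_i p^ia_i\in\N^d$. We put
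$\eval L:=\{\eval w:w\in L\}$, and $L_X:=\{w:\eval w\in X\}$ for
$X\subseteq\N^d$.

\paragraph{Automata and monoids.}
Our deterministic finite automata (DFA) are complete, and all their
states are reachable. A \emph{DFA for $X$} is one that accepts $L_X$. We
write $L_q$ for the language accepted from the state $q$, and
\[
  S_{q,r}:=\{u\in\Sigma^*: q\xrightarrow{u}q\text{ and }r\xrightarrow{u}r\}
\]
for the monoid of common loops of $q$ and $r$.

A \emph{morphism} is a homomorphism $\theta$ from $\Sigma^*$ onto a
finite monoid. Its \emph{classes} are the sets $\theta^{-1}(x)$, and it
\emph{recognizes} the unions of its classes. The \emph{syntactic
morphism} of a regular language $L$ is the coarsest morphism recognizing
$L$. Its classes are Boolean combinations of the finitely many quotients
$\{w:uwv\in L\}$. By $\omega$ we denote a positive integer such that
$x^\omega$ is idempotent for all $x$ in the finite monoids at hand.

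In a finite monoid $M$, Green's preorders $x\le_{\gR}y$, $x\le_{\gL}y$
and $x\le_{\gJ}y$ mean $x\in yM$, $x\in My$ and $x\in MyM$. The
associated equivalences are $\gR$, $\gL$ and $\gJ$. It is standard that
$x\le_{\gL}y$ and $x\gJ y$ imply $x\gL y$, and likewise for $\gR$.

\paragraph{Arithmetic theories.}
A set is \emph{$\Sigma_1$-definable} if an existential formula of B\"uchi
arithmetic of base $p$ defines it, and \emph{$\BS$-definable} if it is a
Boolean combination of such sets. As in~\cite{HR21}, $V_p(x,0)$ never
holds, and every existential formula is equivalent to a disjunction of
existentially quantified systems
\begin{equation}\label{eq:system}
  \mathbf A z=c\ \wedge\bigwedge_{(i,j)\in I}V_p(z_i,z_j)
\end{equation}
with an integer matrix $\mathbf A$ and an integer vector $c$. The
Presburger-definable sets are the Boolean combinations of linear
inequalities and congruences~\cite{Pre29}. They are also the finite unions
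of \emph{linear sets} $b+\N b_1+\dots+\N b_m$~\cite{GS66}.

\paragraph{Words as affine maps.}
Let $\Gamma$ be the group of all pairs $g=(t_g,a_g)$ with $t_g\in p^\Z$
and $a_g\in\Z[1/p]^d$, under the product $gh=(t_gt_h,\,t_ha_g+a_h)$. The
map $w\mapsto(p^{|w|},\eval w)$ is an injective homomorphism, by which we
regard $\Sigma^*$ as a submonoid of $\Gamma$. We write $\gen S$ for the
subgroup generated by $S\subseteq\Sigma^*$. The injective map
$\nu\colon\Gamma\to\Q^{1+d}$, $\nu(g):=(t_g-1,a_g)$, satisfies
\begin{equation}\label{eq:cocycle}
  \nu(gh)=t_h\,\nu(g)+\nu(h),\qquad \nu(g^{-1})=-\nu(g)/t_g .
\end{equation}
Hence the preimage under $\nu$ of any $\Z[1/p]$-submodule of $\Q^{1+d}$
is a subgroup. In particular,
\[
  \Gamma_S:=\{g\in\Gamma:\nu(g)\text{ lies in the $\Q$-span of }\nu(S)\}
\]
is a subgroup containing $\gen S$.

For an integer linear form $\lambda$ on $\Q^{1+d}$, we abbreviate
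$\lambda(\nu(g))$ to $\lambda(g)$. Let $C\ge\|\lambda\|_1$. Every word
$w$ satisfies $|\lambda(w)|\le C(p^{|w|}-1)$, so \eqref{eq:cocycle}
gives, for all words $u$ and $w$,
\begin{equation}\label{eq:escape}
  \lambda(u)>C\ \Rightarrow\ \lambda(uw)>C,\qquad
  \lambda(u)<-C\ \Rightarrow\ \lambda(uw)<-C .
\end{equation}

\section{A characterization of existential B\"uchi arithmetic}

In this section we prove the main result.

\begin{theorem}\label{thm:main}
  For any base $p\ge2$, any $p$-regular set $X\subseteq\N^d$ and any DFA
  for $X$, the following are equivalent:
  \begin{enumerate}[(i)]
  \item $X$ is $\Sigma_1$-definable;
  \item $L_q\subseteq L_r$ whenever $q\xrightarrow{v}r$ for some word
    $v\in\gen{S_{q,r}}$;
  \item $L_X$ is a finite union of concatenations of letters and of
    languages $\gen S\cap\Sigma^*$ with $S\subseteq\Sigma^*$.
  \end{enumerate}
\end{theorem}

We begin by showing that membership in $\gen S$ is a linear condition.
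Define the lattice
\[
  \Lambda(S):=\{y\in\Z^{1+d}:p^jy\text{ lies in the $\Z$-span of }
  \nu(S)\text{ for some }j\ge0\}.
\]

\begin{lemma}\label{lem:lattice}
  A word $w$ lies in $\gen S$ if and only if $\nu(w)\in\Lambda(S)$.
\end{lemma}
\begin{proof}
  Let $W$ be the $\Z[1/p]$-span of $\nu(S)$, so that
  $\Lambda(S)=W\cap\Z^{1+d}$. The subgroup $\nu^{-1}(W)$ contains
  $\gen S$, which gives one direction.

  For the converse, we may assume that $S$ contains a non-empty word. The
  first components of $\gen S$ then form a group $p^{\ell\Z}$ with
  $\ell\ge1$. Pick $g\in\gen S$ with $t_g=p^\ell$, and let
  $T:=\{b:(1,b)\in\gen S\}$. Since $g^{-1}(1,b)g=(1,p^\ell b)$, the
  additive group $T$ is closed under multiplication by $p^{\pm\ell}$, and
  is thus a $\Z[1/p]$-module. The elements of $\gen S$ are the products
  $g^i(1,b)$ with $i\in\Z$ and $b\in T$, and
  \[
    \nu\big(g^i(1,b)\big)=\frac{p^{\ell i}-1}{p^\ell-1}\,\nu(g)+(0,b).
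  \]
  If $\nu(w)\in W$, we therefore have $\nu(w)=r\,\nu(g)+(0,b)$ with
  $r\in\Z[1/p]$ and $b\in T$. The first component reads
  $p^{|w|}-1=r(p^\ell-1)$. As $p^\ell-1$ is coprime to $p$, it divides
  $p^{|w|}-1$, so $|w|=\ell i$ for some $i$. Hence $w=g^i(1,b)$.\qed
\end{proof}

Call a language \emph{basic} if it has the form
$\{w:(p^{|w|},\eval w)\in P\}$ for a Presburger-definable
$P\subseteq\N^{1+d}$. A \emph{polynomial} is a finite union of
concatenations of basic languages. Finite languages are basic. So is
$\gen S\cap\Sigma^*$, by Lemma~\ref{lem:lattice} and because subgroups of
$\Z^{1+d}$ are finitely generated.

Basic languages are effectively regular, since $P$ is $p$-regular. They
are closed under Boolean operations. They are also closed under
quotients, because for fixed $u$ and $v$ the pair
$(p^{|uwv|},\eval{uwv})$ is an affine function of $(p^{|w|},\eval w)$.
Call a morphism \emph{basic} if all its classes are basic. Any finitely
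many basic languages are then recognized by one basic morphism, the
product of their syntactic morphisms.

Let $\theta\colon\Sigma^*\to N$ be a basic morphism and $k\ge1$. A
\emph{$k$-product} is a concatenation of at least one and at most $k$
classes of $\theta$. We write $u\preceq_kv$ if every $k$-product
containing $u$ contains $v$, and $u\approx_kv$ if
$u\preceq_kv\preceq_ku$. The morphism $\theta$ will be clear from the
context. Note that $u\preceq_kv$ implies $\theta(u)=\theta(v)$, and that
$\approx_k$ has finite index.

\begin{lemma}\label{lem:order}
  The preorders $\preceq_k$ have the following properties.
  \begin{enumerate}[(a)]
  \item They are compatible with concatenation.
  \item Every $\preceq_k$-upward closed language is a polynomial. Any
    finitely many polynomials are upward closed for a common choice of
    $\theta$ and $k$.
  \item If $g\approx_kgg$ and $\theta(gwg)=\theta(g)$, then
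    $g\preceq_kgwg$.
  \item For all $k$ and $n$ there is $k'$ such that the following holds
    for $m\le n$. If $u=u_1\cdots u_m\preceq_{k'}v$, then
    $v=v_1\cdots v_m$ with $u_i\preceq_kv_i$ for all $i$. If moreover
    $u\approx_{k'}v$, then $u=u_1'\cdots u_m'$ and $v=v_1'\cdots v_m'$
    with $u_i\preceq_ku_i'\approx_kv_i'$ for all $i$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) A factorization of $uu'$ into at most $k$ factors induces such
  factorizations of $u$ and of $u'$.

  (b) Given $u$, choose a witnessing factorization for each $k$-product
  containing $u$, and superpose all their cuts. This gives a
  $\kappa$-product $K_u$ containing $u$, all of whose words are
  $\preceq_k$-above $u$, where $\kappa$ depends only on $k$ and $|N|$. An
  upward closed language $L$ is the union of the finitely many distinct
  $K_u$ with $u\in L$. Conversely, let $\theta$ recognize all basic
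  languages occurring in the given polynomials, and let $k$ bound the
  lengths of the concatenations.

  (c) A $k$-product containing $g$ contains $g^k$. In a witnessing
  factorization, one of the $k$ copies of $g$ lies inside a single
  factor. Replacing it by $gwg$ shows that the product contains a word
  $g^iwg^j$ with $i,j\ge1$, and $g^iwg^j\approx_kgwg$.

  (d) Take $k':=n\kappa$. Then $v\in K_{u_1}\cdots K_{u_m}$, which is the
  first claim. For the second, apply the first alternately from $u$ to
  $v$ and from $v$ to $u$. The resulting tuples of factors increase
  componentwise, so two consecutive ones are $\approx_k$-equivalent.\qed
\end{proof}

We can now translate between formulas and languages. The second half of
the next proof follows the analysis of automata for
systems~\eqref{eq:system} in~\cite{GHW19,HR21}.

\begin{proposition}\label{prop:normal}
  A set $X$ is $\Sigma_1$-definable if and only if $L_X$ is a polynomial.
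  It is $\BS$-definable if and only if $L_X$ is a union of
  $\approx_k$-classes for some basic morphism and some $k$.
\end{proposition}
\begin{proof}
  We first show that $\eval K$ is $\Sigma_1$-definable for every
  polynomial $K$. We may assume that $K=B_1\cdots B_n$, where $B_i$ is
  given by a linear set $P_i\subseteq\{(t,x):\|x\|_\infty<t\}$. Then
  $x\in\eval K$ if and only if there are powers $s_0\ge\dots\ge s_n=1$ of
  $p$ and vectors $x_i$ with
  \[
    x=x_1+\dots+x_n\quad\text{and}\quad(s_{i-1},x_i)\in s_i\cdot P_i
    \quad(1\le i\le n).
  \]
  For $P_i=b+\sum_j\N b_j$, the last condition says that
  $(s_{i-1},x_i)=s_ib+\sum_jy_jb_j$ for some multiples $y_j$ of $s_i$.
  All of this is existential: $s$ is a power of $p$ if and only if
  $V_p(s,s)$, and such an $s$ divides $y$ if and only if
  $y=0\vee\exists t\,(V_p(t,y)\wedge s\le t)$.

  Conversely, consider the words $w$ that encode a solution
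  of~\eqref{eq:system}, with one track for each variable. The atom
  $V_p(z_i,z_j)$ says that there is a position at which track $i$ is $1$
  and track $j$ is non-zero, such that track $i$ is zero elsewhere and
  track $j$ is zero to its right. Cut $w=w_0a_1w_1\cdots a_nw_n$ at these
  $n\le|I|$ positions. For every factorization $w=w'w''$ we have
  $c=p^{|w''|}\mathbf A\eval{w'}+\mathbf A\eval{w''}$, so
  $\mathbf A\eval{w'}$ is bounded independently of $w$. There are thus
  finitely many choices for the letters $a_i$, for the assignment of
  atoms to them, and for the vectors $\mathbf A\eval{w'}$ at the cuts.
  Once these are fixed, each $w_i$ is constrained only by an equation
  $p^{|w_i|}q+\mathbf A\eval{w_i}=r$ with constant $q,r$, and by the
  vanishing of some tracks. So the encodings of solutions form a
  polynomial.

  Deleting a track amounts to a quantifier $\exists y<p^{|w|}$. It thus
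  preserves basic languages, and hence polynomials. For a
  $\Sigma_1$-definable $X$ we obtain a polynomial $K$ with $0K\subseteq K$
  such that $L_X$ is the union of the increasing quotients
  $\{w:0^nw\in K\}$. As $K$ is regular, $L_X$ equals one of these
  quotients. It is a polynomial by Lemma~\ref{lem:order}(a,b).

  If $X$ is $\BS$-definable, then $L_X$ is a Boolean combination of
  polynomials, and hence a union of $\approx_k$-classes for suitable
  $\theta$ and $k$. Conversely, every such union is a Boolean combination
  of polynomials. Let $Z$ be the basic language of words without a
  leading zero letter. The map $K\mapsto\eval{K\cap Z}$ commutes with
  Boolean operations and sends $L_X$ to $X$. It sends polynomials to
  $\Sigma_1$-definable sets, because polynomials are closed under
  intersection by Lemma~\ref{lem:order}(b).\qed
\end{proof}

The next lemma is the key step. It says that every semigroup of words
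contains a word behind which a given existential formula cannot rule out
a large family of insertions.

\begin{lemma}\label{lem:insert}
  For every basic morphism $\theta$ and every $k$, there is a normal
  subgroup $H$ of finite index in $\Gamma$ such that, for every non-empty
  subsemigroup $S$ of $\Sigma^*$:
  \begin{enumerate}[(a)]
  \item there is $g\in S\cap H$ with $g\approx_kgg$ and $g\preceq_kgwg$
    for all words $w\in H\cap\Gamma_S$;
  \item for every $v\in\gen S$ there is $c\in S$ with $vc,cv\in H$.
  \end{enumerate}
  In particular, for every word $v\in\gen S$ there are $g,c\in S$ with
  $g\preceq_kgvcg$.
\end{lemma}
\begin{proof}
  By quantifier elimination, $\theta(w)$ is determined by $\nu(w)$ modulo
  some $m\ge1$ and by the truth values of finitely many inequalities
  $\lambda(w)\ge b$. Let $C$ bound all their $\|\lambda\|_1$ and $|b|$.
  Write $m=m_1m_2$, where $m_1$ divides some $p^j$ and $m_2$ is coprime to
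  $p$. Reduction modulo $m_2$ maps $\Gamma$ to a finite group; let $H$ be
  its kernel. The image of $S$ in $\Gamma/H$ is a subsemigroup of a finite
  group, hence a subgroup. This proves~(b).

  For~(a), the case $S=\{\eps\}$ is trivial, so start with a non-empty
  word $u\in S$. Treat in turn each of the forms $\lambda$ that do not
  vanish on all of $S$. If $\lambda(u)=0$, append to $u$ a word $s\in S$
  with $\lambda(s)\ne0$; by~\eqref{eq:cocycle}, this makes $\lambda(u)$
  non-zero. Then replace $u$ by a power with $|\lambda(u)|>C$, which is
  possible as $|\lambda(u^n)|\ge n|\lambda(u)|$. By~\eqref{eq:escape},
  later steps preserve this inequality. Finally, let $g$ be a power of $u$
  with $g\in H$, $|g|\ge j$ and $g\approx_kgg$.

  Let $w\in H\cap\Gamma_S$ be a word. If $\lambda$ vanishes on $S$, then
  it vanishes on $\Gamma_S$, so $\lambda(gwg)=\lambda(g)=0$. Otherwise,
  by~\eqref{eq:escape}, $\lambda(g)$ and $\lambda(gwg)$ are both above $C$
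  or both below $-C$. Modulo $m_2$, both $\nu(g)$ and $\nu(gwg)$ are zero.
  Modulo $m_1$, we have $\nu(gwg)=p^{|g|}\nu(gw)+\nu(g)\equiv\nu(g)$.
  Hence $\theta(gwg)=\theta(g)$, and Lemma~\ref{lem:order}(c)
  applies.\qed
\end{proof}

For the opposite direction we use an argument from~\cite{PW97,PZ19}. It
relies on Simon's factorization forest theorem~\cite{Sim90}: for every
morphism $\alpha$ there is a bound $h$ such that every non-empty word has
a factorization tree of height at most $h$. In such a tree the leaves are
letters, and each inner node is the concatenation either of two children,
or of three or more children with the same idempotent image under
$\alpha$.

\begin{lemma}\label{lem:forest}
  Let $\alpha\colon\Sigma^*\to M$ be a morphism and $F\subseteq M$. For
  each idempotent $e\in M$, let $B_e\supseteq\alpha^{-1}(e)$ be a language
  such that $xey\in F$ implies $xe\alpha(v)ey\in F$ for all $x,y\in M$ and
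  $v\in B_e$. Then $\alpha^{-1}(F)$ is a finite union of concatenations of
  letters and of languages $B_e$.
\end{lemma}
\begin{proof}
  Write $s\sqsubseteq t$ if $xsy\in F$ implies $xty\in F$ for all $x,y$.
  This preorder is compatible with multiplication. Let
  $K_{s,0}:=\Sigma\cap\alpha^{-1}(s)$. Let $K_{s,i+1}$ be the union of
  $K_{s,i}$, of all $K_{t,i}K_{t',i}$ with $tt'=s$, and, if $s$ is
  idempotent, of $K_{s,i}B_sK_{s,i}$. By induction on $i$, the language
  $K_{s,i}$ contains every word of $\alpha^{-1}(s)$ that has a tree of
  height at most $i$, and $s\sqsubseteq\alpha(w)$ for all $w\in K_{s,i}$.
  Hence $\alpha^{-1}(F)$ is the union of the $K_{s,h}$ with $s\in F$,
  together with the empty concatenation $\{\eps\}$ if $1\in F$.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
  (i)$\Rightarrow$(ii). By Proposition~\ref{prop:normal}, $L_X$ is upward
  closed for some $\preceq_k$. Let $q\xrightarrow{v}r$ with
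  $v\in\gen{S_{q,r}}$, let $x$ lead from the initial state to $q$, and let
  $y\in L_q$. Lemma~\ref{lem:insert} gives $g,c\in S_{q,r}$ with
  $g\preceq_kgvcg$. From $xgy\in L_X$ we get $xgvcgy\in L_X$, that is,
  $y\in L_r$.

  (ii)$\Rightarrow$(iii). We apply Lemma~\ref{lem:forest} to the
  transition morphism $\alpha$ of the DFA, with $F:=\alpha(L_X)$ and
  $B_e:=\gen{\alpha^{-1}(e)}\cap\Sigma^*$. To check its hypothesis, let
  $\alpha(u)=e$, $v\in B_e$ and $xuy\in L_X$. Let $q$ and $r$ be the
  states reached by $xu$ and $xuvu$. As $e$ is idempotent,
  $\alpha^{-1}(e)\subseteq S_{q,r}$, so $vu\in\gen{S_{q,r}}$. Thus
  $y\in L_q\subseteq L_r$, and $xuvuy\in L_X$.

  (iii)$\Rightarrow$(i). The language $L_X$ is a polynomial, so
  Proposition~\ref{prop:normal} applies.\qed
\end{proof}

As an example, take the set $\eval{\{01,10\}^*}$ of~\cite{HR21}. In its
minimal DFA, the state $q$ reached by $1001$ has $L_q=\{01,10\}^*$, and
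$0011$ leads from $q$ to the rejecting sink. Both states have the loops
$01$ and $10$, and $\nu(0011)=(p^2+p+1)\,\nu(01)-p\,\nu(10)$. So (ii)
fails in every base.

\section{The complexity of existential definability}

We now turn Theorem~\ref{thm:main} into an algorithm and prove matching
lower bounds.

\begin{theorem}\label{thm:complexity}
  For any base $p\ge2$, it is decidable whether a formula of B\"uchi
  arithmetic is equivalent to an existential one. Given a DFA for
  $X\subseteq\N^d$, deciding whether $X$ is $\Sigma_1$-definable is
  coNP-complete for $d=1$ and PSPACE-complete for every $d\ge2$.
\end{theorem}

Formulas translate effectively into automata, so it suffices to prove the
second statement. We first compute generators for the groups involved.

\begin{lemma}\label{lem:generators}
  Given a DFA accepting $S$, one can compute in polynomial time a finite
  subset of $S$ that generates $\gen S$.
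\end{lemma}
\begin{proof}
  For each state $z$ on an accepting run, choose shortest words $x_z$ from
  the initial state to $z$ and $y_z$ from $z$ to a final state. Take all
  words $x_zy_z$, and all words $x_zay_{z'}$ for transitions
  $z\xrightarrow{a}z'$ between such states. They lie in $S$. The group
  they generate contains each $x_zax_{z'}^{-1}$, and it contains $x_z$ for
  final $z$. Every word of $S$ is a telescoping product of these
  elements.\qed
\end{proof}

\begin{proposition}\label{prop:upper}
  The problem is in PSPACE, and in coNP for $d=1$.
\end{proposition}
\begin{proof}
  We search for a violation of Theorem~\ref{thm:main}(ii). Guess states
  $q,r$ and check in polynomial time that $L_q\not\subseteq L_r$. Compute
  a generating set $U$ of $\gen{S_{q,r}}$ from the product automaton. The
  Smith normal form of the matrix with columns $\nu(u)$, $u\in U$, and its
  unimodular multipliers are computable in polynomial time~\cite{KB79}.
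  They give integer forms $\lambda_0,\dots,\lambda_d$ and numbers
  $m_i\ge0$ such that the $\Z$-span of $\nu(U)$ consists of the integer
  vectors $y$ with $\lambda_i(y)\in m_i\Z$ for all $i$. Replace each
  non-zero $m_i$ by its largest divisor coprime to $p$. By
  Lemma~\ref{lem:lattice}, a word $v$ lies in $\gen{S_{q,r}}$ if and only
  if $\lambda_i(v)\in m_i\Z$ for all $i$.

  Now guess $v$ letter by letter, keeping the current state and updating
  $\lambda_i(va)=p\lambda_i(v)+\lambda_i(a)$. If $m_i>0$, store this value
  modulo $m_i$. If $m_i=0$, store it exactly and reject once its absolute
  value exceeds $\|\lambda_i\|_1$, which is correct by~\eqref{eq:escape}.
  This takes polynomial space, and Savitch's theorem gives the first
  claim.

  Let $d=1$, and suppose first that $\nu(U)$ has rank at most one. Since
  $\nu(gh)-\nu(hg)=(t_h-1)\nu(g)-(t_g-1)\nu(h)$, the group
  $\gen{S_{q,r}}$ is then abelian. Each word $v$ in it thus satisfies
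  $vs'=s$ for some $s,s'\in S_{q,r}$. So $q\xrightarrow{v}r$ forces $q=r$,
  and there is no violation.

  Otherwise $m:=m_0m_1$ is positive, and membership of $v$ depends only on
  its image in the reduction of $\Gamma$ modulo $m$, a group of order at
  most $m^2$. Every run from $q$ to $r$ consists of a simple path with a
  loop inserted at each of its states $z$. The images of the loops at $z$
  form a subgroup, for which Lemma~\ref{lem:generators} provides
  generators. By the reachability lemma of Babai and
  Szemer\'edi~\cite{BS84}, every element of a finite group $G$ can be
  obtained from any generating set by a straight-line program of length
  $O(\log^2|G|)$. So we guess the simple path and one such program for
  each of its states, and evaluate the product modulo $m$.\qed
\end{proof}

Both lower bounds use the same construction. Let $\Delta:=\Sigma^n$, whose
elements we call \emph{blocks}. A submonoid of $\Delta^*$ is \emph{local}
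if its non-empty words are specified by the allowed first blocks, the
allowed last blocks and the allowed pairs of adjacent blocks. Fix a
non-zero letter $\sharp\in\Sigma$.

\begin{lemma}\label{lem:gadget}
  Let $U,R\subseteq\Delta^+$ and $I\subseteq\Delta$. Suppose that
  $(U\cup R)^*$ is local, that no word of $U$ has a block in $I$, and that
  every word of $R$ has exactly one. Then
  $X:=\N^d\setminus\eval{\sharp\,U^*RU^*}$ is $\Sigma_1$-definable if and
  only if $R\cap\gen U=\emptyset$.
\end{lemma}
\begin{proof}
  Let $v\in R\cap\gen U$. For any $\theta$ and $k$,
  Lemma~\ref{lem:insert} gives $g,c\in U^*$ with
  $\sharp g\preceq_k\sharp gvcg$. The first word is in $L_X$ and the
  second is not, so $L_X$ is not a polynomial.

  If $R\cap\gen U=\emptyset$, then $\gen U$ contains $U^*$ and is disjoint
  from $U^*RU^*$. The complement of $U^*RU^*$ is therefore
  \[
    K=(\gen U\cap\Sigma^*)\ \cup\ \Delta^*I\Delta^*I\Delta^*\ \cup\
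    \big(\Sigma^*\setminus(U\cup R)^*\big).
  \]
  By locality, the last term is a union of $\Sigma^*\setminus\Delta^*$ and
  of languages $F_1\Delta^*$, $\Delta^*F_2$ and $\Delta^*F_3\Delta^*$ with
  finite $F_i$. The language $\Delta^*$ is basic, being defined by
  $p^n-1\mid p^{|w|}-1$. Hence $K$ is a polynomial, and so is
  $L_X=0^*\cup0^*(\Sigma\setminus\{0,\sharp\})\Sigma^*\cup0^*\sharp K$.\qed
\end{proof}

\begin{proposition}\label{prop:lower}
  The problem is coNP-hard for $d=1$ and PSPACE-hard for $d\ge2$.
\end{proposition}
\begin{proof}
  We identify blocks with their values. For $d=1$, take an instance of
  subset sum, with positive integers $a_1,\dots,a_k$ and a target
  $0\le b<C:=1+\sum_ia_i$. Let $n$ be least such that
  $m:=p^n-1>C(k+2)^2$. The sets of blocks
  \[
    U:=\{0,m\},\quad D_i:=\{iC,\,iC+a_i\}\ \ (1\le i\le k),\quad
    D_{k+1}:=\{m-b-Ck(k+1)/2\}
  \]
  are pairwise disjoint. So Lemma~\ref{lem:gadget} applies to
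  $R:=D_1\cdots D_{k+1}$ and $I:=D_1$. We have $\Lambda(U)=m\Z^2$, and
  modulo $m$ the value of a word of $R$ is the sum of its blocks. Hence
  $R$ meets $\gen U$ if and only if some subset of the $a_i$ sums to $b$.

  For $d=2$ we reduce from corridor tiling, which is
  PSPACE-complete~\cite{vEB97}. An instance consists of a set of tiles,
  horizontal and vertical compatibility relations, and two rows $f$ and
  $g$ of the same length $k\ge2$. A \emph{row} is a horizontally
  compatible sequence of $k$ tiles. The question is whether there are rows
  $f=\rho_1,\dots,\rho_h=g$, each vertically compatible with the next.
  Encode the tiles by distinct non-zero digit strings of a common
  logarithmic length $j$, and put $n:=jk$ and $\beta:=p^n$. Rows become
  numbers between $2$ and $\beta-1$. Let $D$ be the set of blocks
  $(\rho,\sigma)$ such that the row $\rho$ may follow the row $\sigma$.
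  Lemma~\ref{lem:gadget} applies to
  \[
    U:=\{(0,0),\ (1,0)(0,1)\},\qquad R:=(f,0)\,D^*\,(0,g),\qquad
    I:=\{(f,0)\}.
  \]
  Here $\nu(U)=\{(\beta-1,0,0),(\beta^2-1,\beta,1)\}$, so a word of
  $\Delta^*$ with value $(x,y)$ lies in $\gen U$ if and only if
  $x=\beta y$. For a word
  $(\rho_1,0)(\rho_2,\sigma_1)\cdots(\rho_h,\sigma_{h-1})(0,\sigma_h)$ of
  $R$, this means that $\sigma_i=\rho_i$ for all $i$. Hence $R$ meets
  $\gen U$ if and only if a tiling exists. For $d>2$, add zero tracks to
  all these blocks.

  In both reductions, a DFA for $X$ can be built in polynomial time. The
  first non-zero letter fixes the block boundaries. Inside a block, the
  DFA stores its position and follows a prefix tree of the explicitly
  listed blocks. To test membership in $D$, it also stores the current and
  the previous pair of tiles. Between blocks, it stores its place in the
  expression $U^*RU^*$.\qed
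\end{proof}

Propositions~\ref{prop:upper} and~\ref{prop:lower} together prove
Theorem~\ref{thm:complexity}.

\section{Boolean combinations of existential formulas are not
  expressively complete}

Lemma~\ref{lem:insert} can be iterated. This gives a stronger form of the
main theorem of~\cite{HR21}.

\begin{theorem}\label{thm:strict}
  Let $L\subseteq\{0,1\}^*$ consist of the words with an even number of
  (possibly overlapping) occurrences of $11$. For any base $p\ge2$, the
  $p$-regular set $\eval L\subseteq\N$ is not $\BS$-definable.
\end{theorem}
\begin{proof}
  Note that $L=L_{\eval L}$. Let $S$ be the semigroup of words of $L$ that
  begin and end with $0$. It contains $0$ and $010$, with $\nu(0)=(p-1,0)$
  and $\nu(010)=(p^3-1,p)$. So $\Lambda(S)=(p-1)\Z\times\Z$, and $\gen S$
  contains every word. For any $\theta$ and $k$, Lemma~\ref{lem:insert}
  gives $g,c\in S$ with $g\preceq_kg\,0110\,cg$. The words
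  $w_i:=g(0110\,cg)^i$ thus form an ascending chain, and
  $w_i\approx_kw_{i+1}$ for some $i$. But $w_i\in L$ if and only if $i$ is
  even. The claim follows from Proposition~\ref{prop:normal}.\qed
\end{proof}

Consequently, adding existentially definable predicates to B\"uchi
arithmetic never yields quantifier elimination, even when the new
predicates may occur negated.

\section{Definability by Boolean combinations is decidable}

It remains to decide membership in the last proper level of the
hierarchy.

\begin{theorem}\label{thm:bool}
  For any base $p\ge2$, it is decidable whether a given $p$-regular set
  $X\subseteq\N^d$ is $\BS$-definable.
\end{theorem}

We compute a single basic morphism $\eta$ that suffices for defining $X$
if any does. Let $\alpha$ be the syntactic morphism of $L_X$, and let
$\eta_0$ be a basic morphism recognizing $\{\eps\}$ and each single
letter. Given $\eta_i$, let $\eta_{i+1}$ be a basic morphism that
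recognizes the classes of $\eta_i$, and also $\gen S\cap\Sigma^*$ for
every class $S$ of $\alpha\times\eta_i$. These morphisms are computable by
Lemmas~\ref{lem:lattice} and~\ref{lem:generators}. Put
\[
  \eta:=\eta_{2d+3}\colon\Sigma^*\to N,\qquad
  \mu:=\alpha\times\eta\colon\Sigma^*\to M .
\]
Consider the following conditions, in which all variables range over words
and $\mu(e)$, $\mu(f)$ are idempotent.
\begin{enumerate}[(B1)]
\item If $\eta(s)=\eta(e)$ and $a=xesey$, then
  $\mu(a^\omega\,xey\,a^\omega)=\mu(a^{\omega+1})$.
\item If $\eta(q)=\eta(s)$, $\eta(r)=\eta(t)$, $\eta(qr)=\eta(e)$ and
  $\eta(rq)=\eta(f)$, then
  \[
    \mu\big((eqfre)^\omega\,qft\,(esfte)^\omega\big)
    =\mu\big((eqfre)^\omega(esfte)^\omega\big).
  \]
\end{enumerate}
They are modelled on the two identities by which Place and
Zeitoun~\cite{PZ24} characterize Boolean polynomial closure; the second
goes back to Knast~\cite{Kna83}. The new point is that the computable
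morphism $\eta$ can stand in for all basic languages. Both conditions
depend only on images in $M$, so they can be checked. We show that they
hold if and only if $X$ is $\BS$-definable.

\begin{proposition}\label{prop:necessary}
  If $X$ is $\BS$-definable, then (B1) and (B2) hold.
\end{proposition}
\begin{proof}
  In both identities the two sides have the same image under $\eta$, so
  only $\alpha$ matters. By Proposition~\ref{prop:normal}, there are a
  basic morphism $\theta$ and some $k$ such that $L_X$ is a union of
  classes of the congruence $\approx_k$. Hence $u\approx_kv$ implies
  $\alpha(u)=\alpha(v)$. Let $H$ be given by Lemma~\ref{lem:insert}, and
  choose $\omega$ so that it also suits $\Sigma^*/{\approx_k}$. Let $S_i$
  and $T_i$ be the classes of $e$ and $f$ under $\alpha\times\eta_i$. They
  are semigroups, they decrease with $i$, and by construction
  \begin{equation}\label{eq:refine}
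    \eta_{i+1}(w)=\eta_{i+1}(e)\ \Rightarrow\ w\in\gen{S_i},\qquad
    \eta_{i+1}(w)=\eta_{i+1}(f)\ \Rightarrow\ w\in\gen{T_i}.
  \end{equation}

  For (B1), we have $s\in\gen{S_0}$, so $g\preceq_kgscg$ for some
  $g,c\in S_0$. Put $b:=xgy$ and $\hat a:=xgscgy$. Then
  $\alpha(b)=\alpha(xey)$, $\alpha(\hat a)=\alpha(a)$ and
  $b\preceq_k\hat a$. With $E:=\hat a^\omega$, this gives
  $EbE\preceq_kE\hat a$. Since $\theta(b)=\theta(\hat a)$,
  Lemma~\ref{lem:order}(c) gives $E\preceq_kEb\hat a^{\omega-1}E$, and
  hence $E\hat a\preceq_kEbE$. Thus $\alpha(EbE)=\alpha(E\hat a)$, as
  required.

  For (B2), the ranks of $\nu(S_i)$ and $\nu(T_i)$ do not increase with
  $i$, and their sum is at most $2d+2$. So for some $i\le2d+2$, the
  semigroups $S:=S_i$ and $T:=T_i$ satisfy $\Gamma_S=\Gamma_{S_{i+1}}$ and
  $\Gamma_T=\Gamma_{T_{i+1}}$. Let $a\in\{q,s\}$ and $b\in\{r,t\}$. As
  $\eta(ab)=\eta(afb)=\eta(e)$, we get from~\eqref{eq:refine} that
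  $ab\in\gen S$ and $aT_{i+1}b\subseteq\gen S$. Hence
  $aT_{i+1}a^{-1}\subseteq\Gamma_S$. By~\eqref{eq:cocycle},
  \[
    \nu(aza^{-1})=\big(\nu(z)+(t_z-1)\,\nu(a)\big)/t_a
  \]
  is a linear function of $\nu(z)$, so
  $a\Gamma_Ta^{-1}\subseteq\Gamma_S$. With the symmetric argument, we have
  \begin{equation}\label{eq:conj}
    ab\in\gen S,\quad ba\in\gen T,\quad
    a\,\Gamma_T\,b\subseteq\Gamma_S,\quad b\,\Gamma_S\,a\subseteq\Gamma_T .
  \end{equation}

  Take $g\in S$ and $h\in T$ from Lemma~\ref{lem:insert}(a). Since
  $sq^{-1}=(sr)(qr)^{-1}\in\gen S$, Lemma~\ref{lem:insert}(b) gives
  $c\in S$ and $c',c''\in T$ with $csq^{-1},\,c'rq,\,c''tq\in H$. Put
  \[
    \hat q:=gqh,\qquad\hat s:=gcsh,\qquad
    \hat r:=hc'rg,\qquad\hat t:=hc''tg .
  \]
  Modulo $H$, the first two words equal $q$ and the last two equal
  $q^{-1}$. So by~\eqref{eq:conj}, $\hat q\hat t\in H\cap\Gamma_S$ and
  $z:=(\hat r\hat q)^{\omega-1}\hat r\hat s(\hat t\hat s)^{\omega-1}
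  \in H\cap\Gamma_T$. Let $E:=(\hat q\hat r)^\omega$ and
  $F:=(\hat s\hat t)^\omega$, so that $\hat qz\hat t=EF$. Inserting first
  $\hat q\hat t$ and then $z$, we obtain
  \[
    EF\approx_kEgF\preceq_kE\hat q\hat tF\approx_kE\hat qh\hat tF
    \preceq_kE\hat qz\hat tF\approx_kEF .
  \]
  Thus $\alpha(E\hat q\hat tF)=\alpha(EF)$, which is (B2).\qed
\end{proof}

For the converse, assume (B1) and (B2). From now on, $\preceq_k$ refers to
$\eta$. We write $\eta(x)$ also for the second component of $x\in M$, and
in a product with elements of $M$, a word stands for its image under
$\mu$. Each of the two conditions enters through one lemma.

\begin{lemma}\label{lem:fall}
  For all $z\in M$ and all sufficiently large $k$, the languages
  $\{w:zw<_{\gR}z\}$ and $\{w:wz<_{\gL}z\}$ are $\preceq_k$-upward closed.
\end{lemma}
\begin{proof}
  By symmetry we treat the first language. Let $\mu(e)$ be idempotent and
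  $\eta(s)=\eta(e)$, and suppose that $zxesey\gR z$. Choose $t$ such that
  $a:=xeseyt$ satisfies $za=z$. By (B1), $z=z\,xeyt\,a^\omega$, so
  $zxey\gR z$. This is the contrapositive of the hypothesis of
  Lemma~\ref{lem:forest} for $\mu$ and the languages
  $\eta^{-1}(\eta(e))$. As $\{\eps\}$ and the letters are classes of
  $\eta$, our language is a finite union of concatenations of classes of
  $\eta$.\qed
\end{proof}

\begin{lemma}\label{lem:swap}
  Let $J$ be a $\gJ$-class of $N$, and let $e,f\in\eta^{-1}(J)$ have
  idempotent images in $M$. Let $x,y\in M$ and words $q,s$ satisfy
  \[
    xe=x\gR xqf,\qquad fy=y\gL esy,\qquad\eta(xqy)=\eta(xsy)\in J .
  \]
  Then $xqy=xsy$.
\end{lemma}
\begin{proof}
  We may replace $q$ by $eqf$ and $s$ by $esf$. There are then words
  $r,t\in f\Sigma^*e$ with $xqr=x$ and $tsy=y$. Both $\eta(x)$ and
  $\eta(y)$ lie in $J$, so $\eta(x)\gL\eta(e)$ and $\eta(y)\gR\eta(f)$. In
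  an equation in $N$, we may therefore replace a common left factor
  $\eta(x)$ by $\eta(e)$, and a common right factor $\eta(y)$ by
  $\eta(f)$. This gives $\eta(q)=\eta(s)$, $\eta(qr)=\eta(e)$ and
  $\eta(ts)=\eta(f)$. It follows that
  $\eta(t)=\eta(tqr)=\eta(tsr)=\eta(r)$, and so $\eta(rq)=\eta(f)$. Now
  (B2) yields
  $xqy=x(qr)^\omega qt(st)^\omega sy=x(qr)^\omega(st)^\omega sy=xsy$.\qed
\end{proof}

The final step compares the $\gR$-behaviour of one word with the
$\gL$-behaviour of another, as in the proof of Knast's theorem by
Kufleitner and Lauser~\cite{KL12}. Inductions of this kind over contexts
and Green's relations are also used in~\cite{PZ24}.

\begin{proposition}\label{prop:sufficient}
  For every $\gJ$-class $J$ of $N$ and all $x,y\in M$, there is $k'$ such
  that $u\approx_{k'}v$ and $\eta(xuy)\in J$ imply $xuy=xvy$.
\end{proposition}
\begin{proof}
  If $\eta(\eps)\in J$, then $u=v=\eps$, so assume otherwise. By
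  induction, the claim holds for all classes strictly above $J$ and all
  contexts. By a second induction, it holds for $J$ and all
  $x'\le_{\gR}x$, $y'\le_{\gL}y$ with at least one inequality strict.

  Call a word \emph{small} if it has length at most one or its image under
  $\eta$ is strictly $\gJ$-above $J$. This depends only on that image.
  Call a word \emph{$m$-short} if it is a product of at most $m$ small
  words. Factors of $m$-short words are $m$-short. Choose $k$ large enough
  for Lemma~\ref{lem:fall} and for both induction hypotheses. The first of
  them, with trivial contexts, shows that
  \begin{equation}\label{eq:small}
    w\approx_kw'\text{ and $w$ small}\ \Rightarrow\ \mu(w)=\mu(w').
  \end{equation}

  A \emph{guard} is a word $g\in\eta^{-1}(J)$ such that $g\approx_kgg$ and
  $\mu(g)$ is idempotent. By Ramsey's theorem there is $n$ such that, for
  any words $z_1,\dots,z_n$, some product $z_i\cdots z_j$ with $i\le j$ is
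  idempotent both in $M$ and modulo $\approx_k$. Let $k'$ be given by
  Lemma~\ref{lem:order}(d) for $k$ and $8n+4$ factors, and let $u,v$ be as
  in the statement.

  Every factor of $u$ or $v$ has its image in $J$ or strictly above $J$.
  Given such a factor, repeatedly remove the shortest prefix with image in
  $J$. We call the removed words $z_1,z_2,\dots$ its \emph{greedy
  factors}; each of them is $2$-short. If the factor is not $2n$-short,
  there are at least $n$ of them. It then has a $2n$-short prefix
  $z_1\cdots z_j$ that ends with a guard $z_i\cdots z_j$. Symmetrically,
  it has a $2n$-short suffix that begins with a guard.

  \smallskip\noindent\emph{Step 1: decisive factorizations.}
  Call a factorization $w_1ww_2$ \emph{decisive} if $w$ is $(8n+2)$-short
  and
  \[
    (w_2=\eps\ \text{ or }\ xw_1w<_{\gR}x)\quad\text{and}\quad
    (w_1=\eps\ \text{ or }\ ww_2y<_{\gL}y).
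  \]
  Suppose that $u$ or $v$ has one. Apply the second part of
  Lemma~\ref{lem:order}(d) to $w_1$, the small factors of $w$, and $w_2$.
  We get $u=w_1'w'w_2'$ and $v=w_1''w''w_2''$ with $w_i'\approx_kw_i''$.
  Both factorizations are decisive by Lemma~\ref{lem:fall}, and
  $\mu(w')=\mu(w'')$ by~\eqref{eq:small}. Hence
  \[
    xuy=xw_1''w'w_2'y=xw_1''w''w_2'y=xvy,
  \]
  where each of the two outer equalities is trivial or an instance of the
  second induction hypothesis. From now on, assume that neither word has a
  decisive factorization.

  \smallskip\noindent\emph{Step 2: exchanging suffixes.}
  We construct factorizations $u=u_1au_2$ and $v=v_1a'v_2$ such that:
  \begin{enumerate}[(a)]
  \item $u_1\preceq_kv_1$, $a\preceq_ka'$, $u_2\preceq_kv_2$, and $a,a'$
    are $(4n+1)$-short;
  \item $a$ begins with a guard $f$, and $xu_1f\gR x$;
  \item $u_2=\eps$ or $xu_1a<_{\gR}x$;
  \item $xuy=xu_1av_2y$.
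  \end{enumerate}
  Let $u_0$ be the longest prefix of $u$ with $xu_0\gR x$. Write
  $u=u_0cu'$, where $c$ is a letter or $c=u'=\eps$. If $u'$ is $2n$-short,
  put $z:=u'$ and $u_2:=\eps$. Otherwise write $u'=zu_2$, where
  $z=z_1\cdots z_j$ consists of greedy factors and ends with a guard
  $g=z_i\cdots z_j$. The word $u_0$ is not $2n$-short, as otherwise
  $\eps\cdot u_0cz\cdot u_2$ would be decisive. So $u_0=u_1z'$, where $z'$
  is $2n$-short and begins with a guard $f$. With $a:=z'cz$, we have (b)
  and~(c). Split $a$ into at most $4n+1$ small factors, respecting the
  cuts just made. Lemma~\ref{lem:order}(d) transfers this factorization of
  $u$ to $v$, which gives~(a).

  If $u_2=\eps$, then $v_2=\eps$ and (d) is trivial. Otherwise, transfer
  the factorization back from $v$ to $u$. This gives
  $u=\bar u_0\bar c\bar z_1\cdots\bar z_j\bar u_2$, where each barred word
  is $\preceq_k$-above the unbarred one and $v_2\preceq_k\bar u_2$. By
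  Lemma~\ref{lem:fall}, $x\bar u_0\bar c<_{\gR}x$, so $\bar z_1$ starts no
  earlier in $u$ than $z_1$. If $\bar z_l$ starts no earlier than $z_l$,
  then it also ends no earlier, because no factor of a proper prefix of
  $z_l$ has its image in $J$. Hence $\bar g:=\bar z_i\cdots\bar z_j$ starts
  and ends no earlier than $g$. That is, $gw=w'\bar g$ and $u_2=w\bar u_2$
  for some words $w,w'$.

  We have $\eta(u_1aw)=\eta(u_1a)\gL\eta(g)$, and therefore
  $\eta(gw)=\eta(g)$. It follows that $\eta(gw'g)=\eta(ggw)=\eta(g)$. By
  Lemma~\ref{lem:order}(c),
  $g\preceq_kgw'g\preceq_kgw'\bar g=ggw\approx_kgw$. Thus
  \[
    gu_2\preceq_kgv_2\preceq_kg\bar u_2\preceq_kgw\bar u_2=gu_2 .
  \]
  The left context $xu_0cz_1\cdots z_{i-1}$ of $gu_2$ is strictly
  $\gR$-below $x$, so the second induction hypothesis gives~(d).

  \smallskip\noindent\emph{Step 3: exchanging the middle.}
  The mirror image of Step~2, applied to $v$, gives $v=v_3bv_4$ and
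  $u=u_3b'u_4$ with $v_3\preceq_ku_3$, $b\preceq_kb'$ and
  $v_4\preceq_ku_4$. Here $b,b'$ are $(4n+1)$-short, $b$ ends with a guard
  $e$, and
  \[
    ev_4y\gL y,\qquad(v_3=\eps\ \text{ or }\ bv_4y<_{\gL}y),\qquad
    xvy=xu_3bv_4y .
  \]
  By Lemma~\ref{lem:fall}, we also have $v_2=\eps$ or $xv_1a'<_{\gR}x$,
  and likewise $u_3=\eps$ or $b'u_4y<_{\gL}y$.

  If the occurrences of $a$ and $b'$ in $u$ overlapped, their union would
  be the middle of a decisive factorization. If $b'$ lay to the right of
  $a$, then $u_1\cdot a\cdot u_2$ would be decisive. So $u_3b'$ is a
  prefix of $u_1$. The same argument in $v$ shows that $a'v_2$ is a suffix
  of $v_4$.

  Put $x_1:=xu_3b$ and $y_1:=av_2y$. Since $x\gR xu_3\gR xu_3b'$ and
  $b\preceq_kb'$, Lemma~\ref{lem:fall} gives $x_1\gR x$. So $xu_1=x_1q$
  for some word $q$, and $x_1e=x_1\gR x_1qf$ by~(b). Symmetrically,
  $v_4y=sy_1$ for some word $s$, and $fy_1=y_1\gL esy_1$. Finally,
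  $xuy=x_1qy_1$ and $xvy=x_1sy_1$. These two elements have the same image
  in $J$, so they are equal by Lemma~\ref{lem:swap}.\qed
\end{proof}

Apply Proposition~\ref{prop:sufficient} with $x=y=1$ to all classes $J$.
We obtain $k'$ such that $u\approx_{k'}v$ implies $\alpha(u)=\alpha(v)$.
By Proposition~\ref{prop:normal}, $X$ is $\BS$-definable. Together with
Proposition~\ref{prop:necessary}, this proves Theorem~\ref{thm:bool}.

\section{Conclusion}

Existential definability in B\"uchi arithmetic is governed by the lattices
spanned by the common loops of pairs of states. This makes it decidable,
with complexity coNP for subsets of $\N$ and PSPACE for relations when the
input is a DFA. By complementation, the same bounds hold for universal
definability. Boolean combinations of existential formulas form a further
proper and decidable level below $\Sigma_2$. Since equivalence of formulas
is decidable, a definition at any of these levels can be computed whenever
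one exists.

We have not determined the complexity of $\BS$-definability. Our procedure
refines a morphism $2d+3$ times, and each round may increase its size
exponentially or more. Is there an algorithm whose running time is
elementary when the dimension is part of the input?

\end{document}
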